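\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\TT{{\mathcal T}}
\def\ssm{\smallsetminus}
\def\sbst{\subseteq}

\begin{document}

\title[Complete regions of arrangements]{Complete regions of hyperplane
arrangements: a proof of Roudneff's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A region of an arrangement is complete if it has a facet on every hyperplane.
We prove Roudneff's conjecture of 1991 that an arrangement of $n\ge 2d+1\ge5$
hyperplanes or pseudohyperplanes in real projective $d$-space has at most
$\sum_{i=0}^{d-2}\binom{n-1}{i}$ complete regions.

More generally, let $M$ be an oriented matroid of rank $r\ge 2k+1$ on
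$n\ge2(r-k)+1$ elements. We bound the number of $k$-neighborly topes of $M$ in
terms of the Whitney homology of its lattice of flats, and deduce that the
cyclic arrangement maximizes this number. It is the only maximizer when
$r\ge2k+2$ and $n\ge 2(r-k)+2$. Some lower bound on $n$ is needed: for each
$k\ge6$ we give real arrangements of corank three with more $k$-neighborly
regions than the cyclic one.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW04} Bj\"orner and Wachs attach homology classes of the intersection
lattice to the regions of a real hyperplane arrangement. They prove that the
classes of the bounded regions of an affine arrangement form a basis. This
explains by linear algebra why the number of bounded regions depends only on
the lattice, as Zaslavsky \cite{Za75} had shown.

A simple arrangement of $n$ hyperplanes in the real projective space $\PP^d$
gives $n$ such bases. Any one of its hyperplanes can be sent to infinity, and
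the regions that do not touch it are then the bounded ones. The regions that
occur in none of the $n$ bases are those with a facet on every hyperplane.
They are called \emph{complete}. For example, the five lines along the sides
of a regular pentagon cut $\PP^2$ into five triangles, five quadrilaterals and
one complete region. The number of complete regions is not determined by the
lattice, since a simple arrangement of six lines may or may not contain a
hexagon.

The motivation for this paper is to decide how many regions the $n$ bases can
miss. The natural candidate for the extreme case is the \emph{cyclic
arrangement}, which is dual to $n$ points on the moment curve. For
$n\ge2d+1\ge5$ it has
\begin{equation}\label{eq:roud}
\sum_{i=0}^{d-2}\binom{n-1}{i}
\end{equation}
complete regions \cite{Ro91,FR01}. Roudneff \cite{Ro91} conjectured that no
arrangement of $n\ge 2d+1$ hyperplanes or pseudohyperplanes, simple or not, has
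more. He proved this asymptotically, and reduced it to the case $n=2d+1$. The
case $d=2$ is elementary. Ram\'irez Alfons\'in \cite{RA99} settled $d=3$, and
Hern\'andez-Ortiz, Knauer, Montejano and Scheucher \cite{HKMS} settled $d=4$
with a computer. Montejano and Ram\'irez Alfons\'in \cite{MRA15} treated
Lawrence oriented matroids. To our knowledge the conjecture has been open for
every $d\ge5$. We prove it for all $d$ (Corollary~\ref{C:roud}).

Our results apply more generally to \emph{$k$-neighborly} regions, those in
which any $k$ of the hyperplanes meet in a face of codimension $k$.
Hern\'andez-Ortiz, Knauer and Montejano \cite{HKM24} proposed the analogue of
Roudneff's conjecture for these regions. They verified it in rank $r=d+1$ equal
to $2k+1$, and for $(r,k)=(6,2)$. Stated informally, our main result
(Theorem~\ref{T:main}) is the following.

\begin{quote}
If $r\ge 2k+1$ and $n\ge2(r-k)+1$, then the number of $k$-neighborly regions is
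at most the number of regions that meet a generic subspace of codimension $2k$.
\end{quote}

The second number is a sum of ranks of Whitney homology groups, so it depends
only on the intersection lattice. For $k=1$ and a simple arrangement it is
\eqref{eq:roud}. In that case we prove more: the vertices of the arrangement
can be matched with distinct incident regions, each of which belongs to one of
the $n$ bases (Theorem~\ref{T:match}).

The cyclic arrangement attains the bound. For $r\ge2k+2$ and $n\ge2(r-k)+2$ it
is the only arrangement with the maximum number of $k$-neighborly regions
(Theorem~\ref{T:unique}). One can also ask whether it is extremal for
\emph{all} $n>r$; see \cite{MRA15} for $k=1$ and \cite{HKM24} for general $k$.
We show that this fails for every $k\ge6$, already with $n=r+3$
(Theorem~\ref{T:counter}). For $k\le5$ and $n\le2(r-k)$ we leave the question
open.

The method is as follows. View the regions as vertices of the $n$-cube. The
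dimension of the space of polynomial functions of each degree on this vertex
set is governed by the intersection lattice, and degree $r$ suffices to express
every function. The $k$-neighborly regions are the centers of the Hamming balls
of radius $k$ that lie in the set. We may therefore apply the adjacency
operator of the cube $k$ times to a function supported on them without leaving
the set. By central symmetry, each application disposes of two degrees. It
follows that degree $r-2k$ suffices on the $k$-neighborly regions.

Nothing in this argument needs the hyperplanes to be straight, and we work with
oriented matroids throughout. The situation is different for regions with few
facets. Every essential real arrangement has a simplicial region \cite{Sh79},
but Gu and Knauer \cite{GK26} recently found an oriented matroid with none.

Several ingredients are borrowed. The filtration by degree is due to Varchenko
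and Gel'fand \cite{VG87}; see \cite{GR90,Co02} for oriented matroids.
Proposition~\ref{P:nbc} is a form of their broken circuit theorem. For the
relation of Vapnik--Chervonenkis dimension to arrangements and to polynomial
interpolation see \cite{GW94,MR16}. Removing Fourier levels with a polynomial
in the adjacency operator is a device from coding theory that goes back to
Delsarte \cite{De73}. The new step is Lemma~\ref{L:cube}.

\section{A lemma on subsets of the cube}\label{S:cube}

Let $E$ be a set with $n\ge1$ elements and let $Q=\{+1,-1\}^E$. For $T\in Q$
and $D\sbst E$, let $T^D$ be obtained from $T$ by reversing the signs in $D$.
We abbreviate $T^{\{a\}}$ to $T^a$, $T^{\{a,b\}}$ to $T^{ab}$, and so on. A set
$X\sbst Q$ is \emph{symmetric} if $X=-X$. For $k\ge0$ put
$$
X_k=\{T\in Q : T^D\in X \text{ for all } D\sbst E \text{ with } |D|\le k\}.
$$
If $X$ is symmetric then so is $X_k$.

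The monomials $x^S(T)=\prod_{e\in S}T_e$, for $S\sbst E$, form an orthogonal
basis of the space of real functions on $Q$. Write $f=f_0+f_1+\dots+f_n$, where
$f_i$ is a linear combination of monomials of degree $|S|=i$. The \emph{order}
of a nonzero function $f$ is the least $i$ with $f_i\ne0$.

We write $\deg X\le m$ if every function on $X$ is the restriction of a linear
combination of monomials of degree at most $m$. Taking orthogonal complements
in $\R^X$ gives the criterion
\begin{equation}\label{eq:dual}
\deg X\le m \iff
\begin{array}{l}\text{no nonzero function supported in $X$}\\
\text{has order greater than $m$.}\end{array}
\end{equation}

Three operations on functions will be used. Multiplication by a monomial does
not change the support, and $x^Ex^S=x^{E\ssm S}$. The other two are
$$
(Af)(T)=\sum_{e\in E}f(T^e),\qquad
(\partial_ef)(T)=\tfrac12\,T_e\,\bigl(f(T)-f(T^e)\bigr).
$$
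We have $Ax^S=\lambda_{|S|}x^S$, where $\lambda_i=n-2i$. Also,
$\partial_ex^S=x^{S\ssm\{e\}}$ if $e\in S$, and $\partial_ex^S=0$ otherwise. If
$f$ is supported in $X_j$ with $j\ge1$, then $f$, $Af$ and $\partial_ef$ are
all supported in $X_{j-1}$.

\begin{Lem}\label{L:cube}
Let $k\ge1$, $r\ge2k+1$ and $n\ge2(r-k)+1$. If $X\sbst Q$ is symmetric and
$\deg X\le r$, then $\deg X_k\le r-2k$.
\end{Lem}

\begin{proof}
Put $s=r-2k+1$. Suppose, contrary to the claim, that a nonzero function $f$
supported in $X_k$ has order $t\ge s$.

Choose a monomial $x^S$ of degree $t$ that occurs in $f$, and a subset
$D\sbst S$ of size $t-s$. Multiplication by $x^D$ lowers degrees by at most
$t-s$, and $x^{S\ssm D}$ occurs in $x^Df$. We may therefore assume that $f$ has
order exactly $s$. Since $X_k$ is symmetric, we may also replace $f(T)$ by
$\frac12(f(T)+(-1)^sf(-T))$. Thus
$$
f=f_s+f_{s+2}+f_{s+4}+\cdots,\qquad f_s\ne0.
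$$

There are $k$ numbers in the list $s,s+2,\dots,r-1$. Hence the function
$$
g=(A-\lambda_s)(A-\lambda_{s+2})\cdots(A-\lambda_{r-1})f
$$
is supported in $X$. It has no component of degree at most $r$, so $g=0$ by
\eqref{eq:dual}. The eigenvalues $\lambda_i$ are distinct, and it follows that
$$
f=f_s+f_{s+2}+\dots+f_{r-1}.
$$

Now apply only the last $k-1$ factors. The function
$$
(A-\lambda_{s+2})\cdots(A-\lambda_{r-1})f
$$
is supported in $X_1$, and it is a nonzero multiple of $f_s$. So $f_s$ is
supported in $X_1$.

Since $s\ge1$, there is an $e\in E$ with $\partial_ef_s\ne0$. The function
$x^E\,\partial_ef_s$ is nonzero and supported in $X$. All its monomials have
degree
$$
n-(s-1)=n-r+2k\ge r+1.
$$
This contradicts \eqref{eq:dual}.
\end{proof}

For $m\ge1$ define
$$
\Phi(n,m)=2\sum_{i=0}^{m-1}\binom{n-1}{i}=2\sum_{i\ge0}\binom{n}{m-1-2i}.
$$
For $n,m\ge2$ we have $\Phi(n,m)=\Phi(n-1,m)+\Phi(n-1,m-1)$.

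\begin{Lem}\label{L:count}
Let $Y\sbst Q$ be symmetric with $\deg Y\le m$. Then the restrictions to $Y$ of
the monomials of degrees $m-1,m-3,\dots$ span a space of dimension $|Y|/2$. In
particular $|Y|\le\Phi(n,m)$.
\end{Lem}

\begin{proof}
The functions on $Y$ that satisfy $f(-T)=(-1)^{m-1}f(T)$ form a space of
dimension $|Y|/2$, which contains the stated monomials. Write such an $f$ as a
polynomial $p$ of degree at most $m$. It is then also represented by
$\frac12(p(T)+(-1)^{m-1}p(-T))$, in which only the stated monomials occur.
\end{proof}

A set $X\sbst Q$ has \emph{VC-dimension at most $r$} if for every
$(r+1)$-subset $C$ of $E$ some $\sigma\in\{+1,-1\}^C$ is not the restriction of
a member of $X$.

\begin{Prop}\label{P:vc}
Let $k\ge1$, $r\ge2k+1$ and $n\ge2(r-k)+1$. If $X\sbst Q$ is symmetric and has
VC-dimension at most $r$, then $\deg X_k\le r-2k$ and $|X_k|\le\Phi(n,r-2k)$.
\end{Prop}

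\begin{proof}
With $C$ and $\sigma$ as in the definition, $\prod_{c\in C}(1+\sigma_cx_c)$
vanishes on $X$. So on $X$ every monomial of degree greater than $r$ is a
linear combination of monomials of smaller degree, and $\deg X\le r$. Apply
Lemmas~\ref{L:cube} and~\ref{L:count}.
\end{proof}

\section{Hyperplane arrangements and oriented matroids}\label{S:om}

Our reference for oriented matroids is \cite{OM}. Let $M$ be a loopless
oriented matroid of rank $r$ on $E=\{1,\dots,n\}$, and let
$\TT=\TT(M)\sbst Q$ be its set of topes. If $M$ comes from a central
arrangement in $\R^r$, the topes are the sign vectors of the regions. The
regions of the corresponding arrangement in $\PP^{r-1}$ are the pairs $\pm T$.

The covectors of $M$ are the sign vectors orthogonal to all signed circuits. In
particular, $T\in Q$ is a tope if and only if it agrees with no signed circuit
on the whole support of that circuit. Hence $\TT$ is symmetric and has
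VC-dimension at most $r$.

The members of $\TT_k=\TT_k(M)$ are the \emph{$k$-neighborly topes}. By the
previous paragraph, $T\in\TT_k$ if and only if
\begin{equation}\label{eq:circ}
\begin{array}{l}
\text{every signed circuit agrees with $T$ in at least $k+1$ places}\\
\text{and is opposite to $T$ in at least $k+1$ places.}
\end{array}
\end{equation}
Equivalently, replacing any $k$ or fewer entries of $T$ by zero gives a
covector. If $M$ has no parallel elements, then $e$ supports a facet of a tope
$T$ exactly when $T^e$ is a tope. So $\TT_1$ is the set of complete topes.

Let $L$ be the lattice of flats of $M$, with M\"obius function $\mu$, and put
$$
w_i=\sum_{x\in L,\ \operatorname{rank}x=i}|\mu(\hat0,x)|,
$$
with $w_i=0$ for $i<0$. This is the rank of the $i$th Whitney homology group of
$L$. For $i\ge 2$ that group is the direct sum of the groups
$\widetilde H_{i-2}((\hat0,x))$ over the flats $x$ of rank $i$, and
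\cite[Theorems~4.2 and~5.5]{BW04} give a basis of each summand.

A \emph{broken circuit} is a circuit with its least element removed. An
\emph{nbc set} is a subset of $E$ that contains no broken circuit. The number
of nbc sets of size $i$ is $w_i$; see \cite{Bj92}. In particular
$w_i\le\binom ni$.

\begin{Prop}\label{P:nbc}
On $\TT$, every monomial of degree $j$ is a linear combination of monomials
$x^S$ with $S$ an nbc set and $|S|\in\{j,j-2,j-4,\dots\}$.
\end{Prop}

\begin{proof}
Let $\sigma$ be a signed circuit with support $C$ and least element $c_0$. Both
$\prod_{c\in C}(1+\sigma_cx_c)$ and $\prod_{c\in C}(1-\sigma_cx_c)$ vanish on
$\TT$. Adding or subtracting them, we get
$$
\sum_{U\sbst C,\ |U|\equiv|C|-1\ (\mathrm{mod}\ 2)}
\Bigl(\prod_{c\in U}\sigma_c\Bigr)x^U=0\quad\text{on }\TT.
$$
Suppose that $S$ contains $B=C\ssm\{c_0\}$, and multiply this relation by
$x^{S\ssm B}$. The term $U=B$ becomes $\pm x^S$. Every other term becomes
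$\pm x^{S'}$, where either $|S|-|S'|$ is positive and even, or $S'$ is obtained
from $S$ by exchanging an element for the smaller element $c_0$. The result
follows by induction, first on $|S|$ and then on the sum of the elements of
$S$.
\end{proof}

\begin{Thm}\label{T:main}
Let $M$ be a loopless oriented matroid of rank $r$ on $n$ elements, where
$k\ge1$, $r\ge2k+1$ and $n\ge2(r-k)+1$. Then
$$
|\TT_k(M)|\ \le\ 2\sum_{i\ge0}w_{r-2k-1-2i}\ \le\ \Phi(n,r-2k).
$$
\end{Thm}

\begin{proof}
By Proposition~\ref{P:vc} we have $\deg\TT_k\le r-2k$. By Lemma~\ref{L:count}
and Proposition~\ref{P:nbc}, the nbc monomials of degrees
$r-2k-1,r-2k-3,\dots$ span a space of dimension $|\TT_k|/2$ on $\TT_k$. This
gives the first inequality. The second follows from $w_i\le\binom ni$.
\end{proof}

\begin{Cor}[Roudneff's conjecture]\label{C:roud}
An arrangement of $n\ge2d+1\ge5$ hyperplanes or pseudohyperplanes in $\PP^d$
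has at most $\sum_{i=0}^{d-2}\binom{n-1}{i}$ complete regions.
\end{Cor}

\begin{proof}
The arrangement determines an oriented matroid of rank at most $d+1$ without
loops or parallel elements. Its complete regions are the pairs $\pm T$ in
$\TT_1$. Apply Proposition~\ref{P:vc} to $\TT$, with $r=d+1$ and $k=1$.
\end{proof}

\begin{Rem}
By Zaslavsky's theorem \cite{Za75} and the identity $\sum_i(-1)^iw_i=0$, an
essential central arrangement in $\R^r$ has $2\sum_{i\ge0}w_{r-1-2i}$ regions.
Its section by a generic linear subspace of dimension $m\ge1$ has the same
Whitney numbers in ranks below $m$, and so has $2\sum_{i\ge0}w_{m-1-2i}$
regions. Taking $m=r-2k$ gives the form of Theorem~\ref{T:main} stated in the
introduction. For $k=1$ the theorem says that at least $w_{r-1}$ of the
projective regions are not complete.
\end{Rem}

\begin{Rem}
Let $n\ge2r-1\ge5$, and let $v_1,\dots,v_n$ be random vectors in $\R^r$ that
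are almost surely in general position. Assume that their joint distribution is
invariant under changing the sign of any one of them. Averaging
Theorem~\ref{T:main} over the signs shows that they are the $n$ extreme rays of
a pointed cone with probability at most $2^{-n}\Phi(n,r-2)$. This is Wendel's
probability \cite{We62} that $n$ such vectors in $\R^{r-2}$ lie in a common
halfspace.
\end{Rem}

\section{Simple arrangements}\label{S:simple}

In this section $M$ is uniform of rank $r$, which is to say that the
arrangement in $\PP^{r-1}$ is simple. Its vertices correspond to the
$(r-1)$-subsets $v$ of $E$, and each is the zero set of a pair of cocircuits
$\pm Y$. The regions at $v$ are given by the $2^{r-1}$ sign vectors that agree
with $Y$ outside $v$.

A region is not complete exactly when it is disjoint from some hyperplane $e$.
It is then a bounded region of the affine arrangement with $e$ at infinity, and
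it indexes a member of the basis in \cite[Theorem~5.3]{BW04}.
Theorem~\ref{T:main} says that there are at least $\binom n{r-1}$ such regions,
which is the number of vertices. The next result explains this equality of
numbers.

\begin{Thm}\label{T:match}
Let $M$ be uniform of rank $r$ on $n\ge2r-1\ge5$ elements. Then there is an
injection from the vertices of the projective arrangement to its non-complete
regions, under which each vertex is a vertex of its image.
\end{Thm}

\begin{proof}
For a vertex $v$ with cocircuits $\pm Y$, put
$$
\psi_v=x^v\prod_{b\notin v}(1+Y_bx_b)+x^v\prod_{b\notin v}(1-Y_bx_b).
$$
The support of $\psi_v$ is the set of topes that have $Y$ or $-Y$ as a face.
Moreover, $\psi_v$ is $2x^v$ plus terms of higher degree. So every nontrivial
linear combination of the $\psi_v$ is nonzero, has order $r-1$, and is
supported in $\TT$. It cannot be supported in $\TT_1$, because
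$\deg\TT_1\le r-2$ by Proposition~\ref{P:vc}.

The restrictions of the $\psi_v$ to $\TT\ssm\TT_1$ are therefore linearly
independent. Since $\psi_v(-T)=(-1)^{r-1}\psi_v(T)$, they stay independent if
we keep only one tope from each pair $\pm T$. Thus the matrix $(\psi_v(T))$,
with one column for each non-complete region, has a nonzero minor that uses all
the rows. A nonzero term in the expansion of this minor gives the injection.
\end{proof}

We now pass to the dual oriented matroid $M^*$. For $X\sbst Q$, let $B_k(X)$ be
the set of sign vectors at Hamming distance at most $k$ from $X$.

\begin{Lem}\label{L:dual}
If $M$ is uniform and $1\le r<n$, then $\TT_k(M)=Q\ssm B_k(\TT(M^*))$.
\end{Lem}

\begin{proof}
A sign vector fails to be a tope of $M$ exactly when it extends a signed
circuit of $M$, that is, a cocircuit of $M^*$. Since $M^*$ is uniform, the
extensions of its cocircuits are exactly its topes. This is the case $k=0$, and
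the general case follows from it.
\end{proof}

Call an unordered partition of a finite set in $\R^p$ into two parts
\emph{$k$-tolerant} if the convex hulls of the parts still meet after any $k$
points are deleted. Such partitions were introduced, for $k=1$, by Larman
\cite{La72}.

\begin{Cor}\label{C:radon}
Let $k\ge1$ and $p+2k+2\le n\le2p+2k+1$. A set of $n$ points in general
position in $\R^p$ has at most $\sum_{i=0}^{n-p-2k-2}\binom{n-1}i$ partitions
that are $k$-tolerant.
\end{Cor}

\begin{proof}
Let $N$ be the oriented matroid of the points. It is uniform of rank $p+1$, and
its topes are the partitions that can be strictly separated by a hyperplane. So
the $k$-tolerant partitions are the pairs $\pm T$ outside $B_k(\TT(N))$. Apply
Lemma~\ref{L:dual} and Theorem~\ref{T:main} to $M=N^*$, with $r=n-p-1$.
\end{proof}

\section{The cyclic arrangement}\label{S:cyclic}

The cyclic arrangement consists of the hyperplanes in $\R^r$ with normals
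$(1,j,\dots,j^{r-1})$, for $j=1,\dots,n$. Its oriented matroid $C_{n,r}$ is the
\emph{alternating} one. The signs of each circuit alternate, and the topes are
the sequences with at most $r-1$ sign changes. We call an oriented matroid
\emph{cyclic} if it becomes $C_{n,r}$ after relabeling and reorientation. These
operations do not affect $|\TT_k|$.

The first part of the next proposition is known \cite{Ro91,FR01,HKM24}. The
second part shows that the range of $n$ in Theorem~\ref{T:main} cannot be
enlarged.

\begin{Prop}\label{P:cyc}
Let $k\ge1$ and $m=r-2k\ge1$.
\begin{enumerate}
\item[(i)] If $n\ge2(r-k)+1$, then $|\TT_k(C_{n,r})|=\Phi(n,m)$.
\item[(ii)] If $n=2(r-k)$, then $|\TT_k(C_{n,r})|>\Phi(n,m)$.
\end{enumerate}
\end{Prop}

\begin{proof}
Reversing one sign adds at most two sign changes. Hence the $\Phi(n,m)$
sequences with at most $m-1$ sign changes are $k$-neighborly. Together with
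Theorem~\ref{T:main} this proves (i).

For (ii), let $T$ consist of a run of length $2k$ followed by $m$ runs of
length $2$. It has length $2(r-k)$ and $m$ sign changes. If $|D|\le k$ and
$T^D$ had $m+2k$ sign changes, then $D$ would consist of $k$ pairwise
nonconsecutive members of $\{2,\dots,2k-1\}$. There is no such set, so $T$ is
$k$-neighborly as well.
\end{proof}

To identify the extremal examples we need a way to recognize cyclic oriented
matroids.

\begin{Lem}\label{L:rec}
Let $M$ be uniform of rank $r\ge4$ on $n\ge r+5$ elements. If every contraction
$M/e$ is cyclic, then $M$ is cyclic.
\end{Lem}

\begin{proof}
Let $\chi$ be the chirotope of $M$. For distinct $a,b,c,d$ and an $(r-2)$-set
$F$ that contains none of them, put
$$
\eta_F(a,b;c,d)=\chi(F,a,c)\,\chi(F,b,d)\,\chi(F,a,d)\,\chi(F,b,c).
$$
This sign is invariant under reorientation. The rank two contraction $M/F$ is
realized by distinct points on the circle $\PP^1$, and $\eta_F(a,b;c,d)=-1$
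exactly when $\{a,b\}$ separates $\{c,d\}$ on this circle. In $C_{n,r}$ we have
$\eta_F(a,b;c,d)=\operatorname{sign}\,(c-a)(d-b)(d-a)(c-b)$, for every $F$.

By the hypothesis, $\eta_F(a,b;c,d)=\eta_{F'}(a,b;c,d)$ whenever $F$ and $F'$
have an element in common. Since $r-2\ge2$, this holds when $F'$ is obtained
from $F$ by exchanging one element. Hence $\eta=\eta_F$ does not depend on $F$.

Any $S\sbst E$ with $|S|\le7$ is disjoint from some $F$. So on $S$ the function
$\eta$ describes separation in a circular order, and that order is unique up to
reversal. Fix three elements $z,p,q$. For each such $S$ that contains them,
list $S$ around its circle, starting at $z$ and in the direction in which $p$
precedes $q$. By uniqueness these linear orders are compatible with
restriction, so they define a linear order on $E$. Every four elements lie in
one of the sets $S$. After relabeling $E$ by this order, $M$ and $C_{n,r}$
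therefore have the same function $\eta$.

Let $\theta$ be the product of their two chirotopes. It is a sign function on
unordered $r$-sets. The equality of the two functions $\eta$ says that, for
fixed $a\ne b$, the product
$$
\epsilon_{ab}=\theta(G\cup\{a\})\,\theta(G\cup\{b\})
$$
is unchanged when one element of the $(r-1)$-set $G\sbst E\ssm\{a,b\}$ is
exchanged. So it does not depend on $G$. Taking $G$ disjoint from $\{a,b,c\}$
gives $\epsilon_{ab}\epsilon_{bc}=\epsilon_{ac}$, and thus
$\epsilon_{ab}=\epsilon_a\epsilon_b$ for suitable signs $\epsilon_a$. It
follows that $\theta(B)\prod_{b\in B}\epsilon_b$ is constant. This means that
$M$ is a reorientation of $C_{n,r}$.
\end{proof}

\begin{Thm}\label{T:unique}
Let $k\ge1$, $r\ge2k+2$ and $n\ge2(r-k)+2$. A loopless oriented matroid $M$ of
rank $r$ on $n$ elements satisfies $|\TT_k(M)|=\Phi(n,r-2k)$ if and only if it
is cyclic.
\end{Thm}

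\begin{proof}
One direction is Proposition~\ref{P:cyc}. For the other, fix $k$ and write
$m=r-2k$. Call $M$ \emph{extremal} if $m\ge1$, $n\ge2(r-k)+2$ and
$|\TT_k(M)|=\Phi(n,m)$. By \eqref{eq:circ}, every circuit of an extremal
oriented matroid has at least $2k+2$ elements.

Suppose that $M$ is extremal with $m\ge2$. Put $X=\TT_k(M)$ and let $e\in E$.
Let $X'$ be the set of restrictions of members of $X$ to $E\ssm\{e\}$, and let
$X''$ consist of the restrictions that arise twice. Then $|X|=|X'|+|X''|$.

The restrictions of the topes of $M$ form a symmetric set $Y$ of VC-dimension
at most $r$, and $X'\sbst Y_k$. Since $n-1\ge2(r-k)+1$,
Proposition~\ref{P:vc} gives $|X'|\le\Phi(n-1,m)$. A sign vector whose two
extensions are topes of $M$ is a tope of $M/e$. So $X''\sbst\TT_k(M/e)$, and
Theorem~\ref{T:main} gives
$$
|X''|\le|\TT_k(M/e)|\le\Phi(n-1,m-1).
$$
These two bounds add up to $\Phi(n,m)$, so they are attained:
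\begin{equation}\label{eq:ext}
M/e\text{ is extremal, and }|X''|=\Phi(n-1,m-1).
\end{equation}

Next we show that an extremal $M$ is uniform. For $m=1$ this holds because
$2k+2=r+1$. For $m\ge2$, let $C$ be a circuit and let $e\in C$. Then
$C\ssm\{e\}$ is a circuit of $M/e$, which is uniform by \eqref{eq:ext} and
induction. Hence $|C|=r+1$.

Now let $m=2$. Then $|X|=2n$, and by \eqref{eq:ext} the set $X$ contains
exactly one antipodal pair of cube edges in each direction. Identifying $T$
with $-T$ gives a multigraph with $n$ vertices and $n$ edges, which must
contain a cycle. This cycle lifts to a path in $X$ from some $T$ to $\pm T$
that uses each direction at most once. The path therefore ends at $-T$ and uses
every direction. After relabeling and reorientation, $X$ contains the vectors
$T_0,\dots,T_n$, where $T_j$ is negative exactly on $\{1,\dots,j\}$.

A signed circuit $\sigma$ has $2k+3$ elements. By \eqref{eq:circ}, its scalar
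product with each $T_j$ is $\pm1$. This product changes by $-2\sigma_j$ from
$T_{j-1}$ to $T_j$. So the signs of $\sigma$ alternate, and $M=C_{n,r}$.

Finally let $m\ge3$. By \eqref{eq:ext} and induction, every $M/e$ is cyclic.
Since $n\ge r+m+2\ge r+5$, Lemma~\ref{L:rec} shows that $M$ is cyclic.
\end{proof}

\section{Arrangements of corank three}\label{S:corank}

We now show that the cyclic arrangement need not be extremal when
$n\le2(r-k)$. Take $r=n-3$. For a uniform oriented matroid $N$ of rank $3$, put
$b_k(N)=|B_k(\TT(N))|$. Lemma~\ref{L:dual} gives
\begin{equation}\label{eq:bk}
|\TT_k(N^*)|=2^n-b_k(N).
\end{equation}
The dual of $C_{n,3}$ is a reorientation of $C_{n,n-3}$. So our task is to find
an $N$ with $b_k(N)<b_k(C_{n,3})$.

Throughout this section $k\ge6$ is fixed and $n$ tends to infinity. Every such
$N$ has $t=n^2-n+2$ topes. We write $u=n^{k+1}/(k-1)!$.

\begin{Prop}\label{P:lower}
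$\displaystyle b_k(C_{n,3})\ge t\binom nk-\Bigl(5+\frac2{k+1}\Bigr)u-O(n^k)$.
\end{Prop}

\begin{proof}
Write a sign vector around a circle, and let $Z\sbst\Z/n\Z$ be the set of gaps
at which the sign changes. Each set $Z$ of even size comes from two sign
vectors, and the topes are those with $|Z|\le2$. One reversal can remove two
adjacent members of $Z$. Two reversals can remove two members at distance $2$.

Split $Z$ into maximal blocks of consecutive gaps. The number of sets $Z$ with
$j$ blocks, of which $j_i$ have size $i$, is
$$
\frac nj\binom{n-|Z|-1}{j-1}\frac{j!}{j_1!\,j_2!\cdots}.
$$
The table lists six disjoint families of sets $Z$, each of which can be reduced
to a set of size $2$ by at most $k$ reversals. Exponents denote multiplicities,
and the counts of sign vectors are correct up to $O(n^k)$.
$$
\begin{array}{l|l}
\text{block sizes}&\text{number of sign vectors}\\ \hline
2^k\,1^2 & n(n-2k-3)(n-2k-4)\cdots(n-3k-3)/k!\\
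3\;2^{k-1}\,1 & 2u\\
4\;2^{k-2}\,1^2 & (k-1)u\\
2^{k+1} & 2u/(k(k+1))\\
2^{k-1}\,1^2 & u\\
2^{k-2}\,1^4,\ \text{two singletons at distance }2 & (k-1)u
\end{array}
$$
In the last row the two close singletons are counted as one piece.

Up to $O(n^k)$, the first entry is
$\frac{n^{k+2}}{k!}-\frac{(k+1)(5k+6)}{2k}\,u$, whereas
$t\binom nk=\frac{n^{k+2}}{k!}-\frac{k^2-k+2}{2k}\,u$. So the first entry is
$t\binom nk-(2k+6+\frac2k)u$. The other five entries add up to
$(2k+1+\frac2k-\frac2{k+1})u$.
\end{proof}

Now let $N$ be given by a simple arrangement of $n\ge5$ great circles on the
$2$-sphere. Let $\kappa(P)$ be the number of sides of a region $P$, and let
$p_3$ be the number of triangular regions. A \emph{diagonal} of $P$ is a pair
$\{a,b\}$ of nonconsecutive sides. For a sign vector $U$ that is not a tope,
let $s(U)$ be the number of elements $a$ such that $U^a$ is a tope.

\begin{Lem}\label{L:local}\quad
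\begin{enumerate}
\item[(i)] If $\{a,b\}$ is a diagonal of $P$, then $U=P^{ab}$ is not a tope,
while $U^a$ and $U^b$ are topes.
\item[(ii)] We always have $s(U)\le3$, and at most $p_3$ vectors $U$ have
$s(U)=3$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (i), note that $U^a=P^b$ and $U^b=P^a$ are topes. Suppose that $U$ is one
too. Then the convex set cut out around $P$ by the other $n-2$ circles meets
all four quadrants of $a$ and $b$. It therefore contains a point of $a\cap b$,
which is a vertex of $P$. This makes $a$ and $b$ consecutive, a contradiction.

For (ii), let $S$ be the set of $a$ such that $U^a$ is a tope, and let $a,b\in
S$ be distinct. A generic shortest arc from the region $U^a$ to the region
$U^b$ crosses only $a$ and $b$. As $U$ is not a tope, the arc passes through a
region $U^{ab}$. Let $q_b$ be an interior point of the edge on the circle $a$
that separates $U^b$ from $U^{ab}$. Apart from $a$, its signs are those of
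$U^b$.

Suppose that $S$ contains four elements $a,b,c,d$. The points $q_b,q_c,q_d$ lie
on one side of a fifth circle, so they lie in an open half of $a$. One of them,
say $q_c$, lies between the other two. But $q_b$ and $q_d$ are on one side of
$c$, and $q_c$ is on the other. This is impossible, so $s(U)\le3$.

Suppose that $S=\{a,b,c\}$. The short arc of $a$ from $q_b$ to $q_c$ crosses
only $b$ and $c$, at different points. Its middle piece cannot be an edge of a
region $U$, so it is an edge of a region $U^{abc}$. In this region the side $a$
lies between the sides $b$ and $c$. By symmetry $U^{abc}$ is a triangle with
sides $a,b,c$, and this triangle determines $U$.
\end{proof}

\begin{Prop}\label{P:upper}
If $p_3\ge\frac23n^2-O(n)$, then
$\displaystyle b_k(N)\le t\binom nk-\frac{16}3\,u+O(n^{k+2/3})$.
\end{Prop}

\begin{proof}
We have $\sum_P\kappa(P)=4n(n-1)$. By the zone theorem \cite{CGL85}, the
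regions with a side on a given circle have $O(n)$ sides in total. Summing over
the circles gives $\sum_P\kappa(P)^2=O(n^2)$. Call $P$ \emph{small} if
$\kappa(P)\le\ell=n^{1/3}$. The regions that are not small have $O(n^2/\ell)$
sides in total.

We define weights $\omega(T,a)$ for topes $T$ and elements $a$. If $a$ is a
side of $T$, put $\omega(T,a)=1$. The other weights start at $0$. For each
diagonal $\{a,b\}$ of each small region $P$, put $U=P^{ab}$ and add $1/s(U)$ to
both $\omega(U^a,a)$ and $\omega(U^b,b)$. A given weight receives at most
$s(U)-1$ contributions. Hence
\begin{equation}\label{eq:w}
\omega(T,a)\le1-\frac1{s(T^a)}\qquad\text{if $a$ is not a side of $T$.}
\end{equation}
If $\omega(T,a)\ne0$, then $a$ is a side of $T$ or of a small neighbor of $T$.
For given $T$ there are thus at most $\ell\,\kappa(T)$ such elements.

By Lemma~\ref{L:local}, each diagonal of a small region contributes total
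weight $1$, except for at most $3p_3$ diagonals that contribute $2/3$. A
$\kappa$-gon has $\kappa(\kappa-3)/2$ diagonals. This number is at least
$4\kappa-15$, since $(\kappa-5)(\kappa-6)\ge0$, and for $\kappa=3$ it exceeds
$4\kappa-15$ by $3$. So
\begin{align*}
\sum_{T,a}\omega(T,a)
&\ge 4n(n-1)+\sum_{P\text{ small}}\bigl(4\kappa(P)-15\bigr)+3p_3-p_3\\
&\ge 5n^2+2p_3-O(n^{5/3})\ \ge\ \tfrac{19}3\,n^2-O(n^{5/3}).
\end{align*}

Let $\beta$ be the number of sign vectors at distance exactly $k$ from
$\TT(N)$. For such a vector $V$, let $\nu(V)$ be the number of topes at
distance $k$ from it. Then $\beta=\sum1/\nu(T^D)$, summed over the pairs
$(T,D)$ such that $|D|=k$ and $T$ is a nearest tope to $T^D$.

Consider such a pair, and let $a\in D$. Then $a$ is not a side of $T$, since
otherwise $T^a$ would be a nearer tope. Every tope adjacent to $T^a$ is within
distance $k$ of $T^D$, so $\nu(T^D)\ge s(T^a)$. By \eqref{eq:w} we get
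$1/\nu(T^D)\le1-\omega(T,a)$. Since all weights are at most $1$, it follows
that
$$
\beta\le\sum_{T\in\TT(N)}\ \sum_{|D|=k}\Bigl(1-\max_{a\in D}\omega(T,a)\Bigr).
$$
The maximum is at least $\sum_{a\in D}\omega(T,a)$ minus the number of pairs of
elements of $D$ that both have nonzero weight. Therefore
\begin{align*}
\beta&\le t\binom nk-\binom{n-1}{k-1}\sum_{T,a}\omega(T,a)
+\binom{n-2}{k-2}\sum_T\ell^2\kappa(T)^2\\
&\le t\binom nk-\tfrac{19}3\,u+O(n^{k+2/3}).
\end{align*}
At most $t\sum_{j<k}\binom nj=u+O(n^k)$ sign vectors are at distance less than
$k$ from $\TT(N)$. Adding these to $\beta$ gives the result.
\end{proof}

\begin{Thm}\label{T:counter}
For every $k\ge6$ and all sufficiently large $n$, there is a simple arrangement
of $n$ linear hyperplanes in $\R^{n-3}$ with more $k$-neighborly regions than
the cyclic arrangement.
\end{Thm}

\begin{proof}
F\"uredi and Pal\'asti \cite{FP84} constructed simple arrangements of $n$ lines
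in $\PP^2$ with at least $n(n-3)/3$ triangles. Let $N$ be the oriented matroid
of such an arrangement. On the sphere it has $p_3\ge\frac23n(n-3)$. For $k\ge6$
we have $\frac{16}3>5+\frac2{k+1}$, so Propositions~\ref{P:lower}
and~\ref{P:upper} give $b_k(N)<b_k(C_{n,3})$ for large $n$. The dual $N^*$ is
uniform and realizable, and by \eqref{eq:bk} it has the required property.
\end{proof}

\begin{Rem}
In the language of Corollary~\ref{C:radon}, Theorem~\ref{T:counter} says that
for $k\ge6$ and large $n$ the convex $n$-gon does not have the most
$k$-tolerant partitions among planar $n$-point sets in general position. By
Proposition~\ref{P:cyc} and duality, points on the moment curve do have the
most in the range of that corollary. We do not know where the change occurs.
\end{Rem}

\begin{Rem}
The examples of this section do not settle the case $k=1$. It remains to decide
whether the cyclic arrangement has the most complete regions when
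$d+2\le n\le2d$, which is the range that Roudneff's conjecture leaves out. We
have also not determined the cases of equality for $n=2(r-k)+1$.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bj92} A. Bj\"orner, \emph{The homology and shellability of matroids
and geometric lattices}, in: Matroid Applications (N. White, ed.), Cambridge
Univ. Press, 1992, 226--283.

\bibitem{OM} A. Bj\"orner, M. Las Vergnas, B. Sturmfels, N. White and G. M.
Ziegler, \emph{Oriented Matroids}, second edition, Cambridge Univ. Press, 1999.

\bibitem{BW04} A. Bj\"orner and M. Wachs, \emph{Geometrically constructed bases
for homology of partition lattices of types $A$, $B$ and $D$},
arXiv:math/0401006.

\bibitem{CGL85} B. Chazelle, L. J. Guibas and D. T. Lee, \emph{The power of
geometric duality}, BIT \textbf{25} (1985), 76--90.

\bibitem{Co02} R. Cordovil, \emph{A commutative algebra for oriented matroids},
Discrete Comput. Geom. \textbf{27} (2002), 73--84.

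\bibitem{De73} P. Delsarte, \emph{Four fundamental parameters of a code and
their combinatorial significance}, Information and Control \textbf{23} (1973),
407--438.

\bibitem{FR01} D. Forge and J. L. Ram\'irez Alfons\'in, \emph{On counting the
$k$-face cells of cyclic arrangements}, European J. Combin. \textbf{22} (2001),
307--312.

\bibitem{FP84} Z. F\"uredi and I. Pal\'asti, \emph{Arrangements of lines with a
large number of triangles}, Proc. Amer. Math. Soc. \textbf{92} (1984),
561--566.

\bibitem{GW94} B. G\"artner and E. Welzl, \emph{Vapnik--Chervonenkis dimension
and (pseudo-)hyperplane arrangements}, Discrete Comput. Geom. \textbf{12}
(1994), 399--432.

\bibitem{GR90} I. M. Gel'fand and G. L. Rybnikov, \emph{Algebraic and
topological invariants of oriented matroids}, Soviet Math. Dokl. \textbf{40}
(1990), 148--152.

\bibitem{GK26} Q. Gu and K. Knauer, \emph{Neither simpliciality nor mutation
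connectivity: conjectures of Las Vergnas and Cordovil--Las Vergnas fail},
arXiv:2609.15850.

\bibitem{HKM24} R. Hern\'andez-Ortiz, K. Knauer and L. P. Montejano, \emph{On
$k$-neighborly reorientations of oriented matroids}, European J. Combin.
\textbf{118} (2024).

\bibitem{HKMS} R. Hern\'andez-Ortiz, K. Knauer, L. P. Montejano and M.
Scheucher, \emph{Roudneff's conjecture in dimension $4$}, preprint, 2023.

\bibitem{La72} D. G. Larman, \emph{On sets projectively equivalent to the
vertices of a convex polytope}, Bull. London Math. Soc. \textbf{4} (1972),
6--12.

\bibitem{MRA15} L. P. Montejano and J. L. Ram\'irez Alfons\'in,
\emph{Roudneff's conjecture for Lawrence oriented matroids}, Electron. J.
Combin. \textbf{22}(2) (2015), P2.3.

\bibitem{MR16} S. Moran and C. Rashtchian, \emph{Shattered sets and the Hilbert
function}, in: Proc. 41st Symposium on Mathematical Foundations of Computer
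Science, 2016.

\bibitem{RA99} J. L. Ram\'irez Alfons\'in, \emph{Cyclic arrangements and
Roudneff's conjecture in the space}, Inform. Process. Lett. \textbf{71} (1999),
179--182.

\bibitem{Ro91} J.-P. Roudneff, \emph{Cells with many facets in arrangements of
hyperplanes}, Discrete Math. \textbf{98} (1991), 185--191.

\bibitem{Sh79} R. W. Shannon, \emph{Simplicial cells in arrangements of
hyperplanes}, Geom. Dedicata \textbf{8} (1979), 179--187.

\bibitem{VG87} A. N. Varchenko and I. M. Gel'fand, \emph{Heaviside functions of
a configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987),
255--270.

\bibitem{We62} J. G. Wendel, \emph{A problem in geometric probability}, Math.
Scand. \textbf{11} (1962), 109--111.

\bibitem{Za75} T. Zaslavsky, \emph{Facing up to arrangements: face-count
formulas for partitions of space by hyperplanes}, Mem. Amer. Math. Soc.
\textbf{154} (1975).

\end{thebibliography}

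\end{document}
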